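\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}

\title{Quasicocycles from abelian groups into rank metrics}
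\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map $f$ from the $n$-th power of an abelian group to a space of forms is a \emph{$c$-quasicocycle} if all values of its coboundary have strength at most $c$. Consider countable groups of finite torsion-free rank, and forms of degree $d$ over $\CC$ or over a finite field of characteristic larger than $d$. We prove that $f$ lies within bounded distance of a cocycle, which is unique up to coboundaries and boundedly many cup products. This determines approximate cohomology in every degree $n$, and answers a question of Kazhdan and Ziegler.
\end{abstract}

\maketitle

\section{Introduction}

A quasicocycle on a group $A$, with values in an abelian group that carries an invariant metric, is a map on $A^n$ whose coboundary is bounded. For $n=1$ this is a quasihomomorphism, and Ulam's problem \cite{Ulam} asks whether it is close to a homomorphism. One can ask the same for every $n$. For real-valued maps on an amenable group the answer is yes, by averaging. For matrices with the rank metric that argument is not available, since an average of matrices of small rank can have any rank.

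Kazhdan and Ziegler \cite{KZ} introduced \emph{approximate cohomology} to study this situation. The group $H^n_\cF$ consists of the quasicocycles, modulo those at bounded distance from a coboundary. Let $V$ be a countable vector space over $\FF_p$, and let $M_d$ be the space of forms of degree $d<p-1$ in countably many variables, with the metric given by strength. Using the inverse theorem for the Gowers norms, they showed that $H^1_\cF(V,M_d)$ is the quotient of $\operatorname{Hom}(V,M_d)$ by the maps of finite rank. They then asked for the higher groups \cite[Question 1.9]{KZ}.

\begin{question}\label{q:KZ}
What is $H^n_\cF(V,M_d)$ for $n>1$?
\end{question}

The later work that we know of concerns $n=1$. Draisma, Eggermont, Seynnaeve, Tairi and Ventura \cite{DESTV} treated maps from $\ZZ$ to diagonal matrices. Seynnaeve, Tairi and Vargas \cite{STV} treated maps from $\ZZ$ to symmetric matrices with defect one. Green and Peluse \cite{GP} recently proved a version with linear rank bounds for matrix-valued maps on dense subsets of $\FF_p^N$, and deduced a polynomial inverse theorem for the $U^4$-norm. They also report similar work of Albinhassan, Kelbel, Mercuri and Michalewski.

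We answer Question~\ref{q:KZ} for all $n$. The answer is valid for more general groups and fields, and for tensors as well as forms.

\begin{definition}
Let $k$ be a field and $m\geq 1$. Grade $M:=k[x_{ij}\mid 1\leq i\leq m,\ j\in\NN]$ by $\ZZ_{\geq0}^m$, where $x_{ij}$ has the $i$-th unit vector as its degree. A \emph{form} is a homogeneous element of $M$. The \emph{strength} of $P\in M_d$ is the least $r$ such that $P$ is a sum of $r$ products of two forms of nonzero degree. We write $|d|:=d_1+\cdots+d_m$.
\end{definition}

For $m=1$ this is the usual strength. For $d=(1,1)$ it is the rank of a matrix, and for $d=(1,\ldots,1)$ it is the partition rank of a tensor.

\begin{definition}
Let $A$ be an abelian group. The \emph{coboundary} of $f:A^n\to M_d$ is
\begin{align*}
\delta f(g_1,\ldots,g_{n+1}):={}&f(g_2,\ldots,g_{n+1})+\sum_{i=1}^n(-1)^if(\ldots,g_i+g_{i+1},\ldots)\\
&+(-1)^{n+1}f(g_1,\ldots,g_n).
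\end{align*}
A map has \emph{strength at most $c$} if all its values do. We call $f$ a \emph{cocycle} if $\delta f=0$, and a \emph{$c$-quasicocycle} if $\delta f$ has strength at most $c$. The \emph{cup product} of $u:A^j\to M_e$ and $v:A^{n-j}\to M_{d-e}$ is
\[
(u\cup v)(g_1,\ldots,g_n):=u(g_1,\ldots,g_j)\,v(g_{j+1},\ldots,g_n).
\]
It is \emph{proper} if $e\neq 0,d$.
\end{definition}

A proper cup product of cocycles is a cocycle of strength at most one. Part (b) of our theorem is a converse to this observation.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\geq1$, $c,\ell\geq0$ and $|d|\geq 2$. There is a constant $C=C(n,d,c,\ell)$ with the following property. Let $A$ be a countable abelian group with $\dim_\QQ(\QQ\otimes A)\leq\ell$, and let $k$ be a field in which $d_1!\cdots d_m!\neq0$. If $A$ is infinite, assume that $k$ is finite, or uncountable and algebraically closed.
\begin{enumerate}[label=\textup{(\alph*)}]
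\item For every $c$-quasicocycle $f:A^n\to M_d$ there is a cocycle $z:A^n\to M_d$ such that $f-z$ has strength at most $C$.
\item Every cocycle $z:A^n\to M_d$ of strength at most $c$ can be written as
\[
z=u_1\cup v_1+\cdots+u_C\cup v_C+\delta h,
\]
where the $u_i\cup v_i$ are proper cup products of cocycles and $h$ has strength at most $C$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For $A,k,d$ as in the Main Theorem and all $n\geq1$,
\[
H^n_\cF(A,M_d)\;\cong\;H^n(A,M_d)\Big/\sum_{e\neq0,d}\ \sum_{j=0}^n H^j(A,M_e)\cup H^{n-j}(A,M_{d-e}).
\]
\end{corollary}

\begin{proof}
The natural map $H^n\to H^n_\cF$ is onto by (a), and it kills proper cup products. If the class of $z$ is in its kernel, then some $z-\delta t$ has bounded strength, and we apply (b) to this cocycle.
\end{proof}

\begin{remark}
In \cite{KZ}, where $m=1$, strength is measured over the algebraic closure of $k$. This gives the same groups $H^n_\cF$. Indeed, in characteristic $0$ or larger than $d$, the strength over $k$ is bounded by a function of $d$ and the strength over $\bar k$ \cite[\S1.1]{BDLZ}.
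\end{remark}

The next example spells out the answer to Question~\ref{q:KZ}.

\begin{example}
Let $m=1$, $2\leq d<p$, $k=\FF_p$ and $V=\bigoplus_{\NN}\FF_p$. Take anticommuting variables $\xi_1,\xi_2,\ldots$ of weight $1$ and central variables $\eta_1,\eta_2,\ldots$ of weight $2$. Then $H^n(V,M_d)$ is the space of formal series of weight $n$ in these variables with coefficients in $M_d$, and the cup product is multiplication. So $H^n_\cF(V,M_d)$ is this space modulo the finite sums of products of two series whose coefficients are forms of positive degree.

The coefficients of a sum of $C$ such products have strength at most $2^nC$. Hence, if the forms $P_j$ have unbounded strength, then $\sum_jP_j\,\xi_{jn+1}\cdots\xi_{jn+n}$ is a nonzero class. Thus $H^n_\cF(V,M_d)\neq0$ for all $n\geq1$.
\end{example}

\begin{example}
Let $k=\CC$ and $n\geq 2$, and let $A$ be $\ZZ$ or a finite abelian group. Then $H^n(A,M_d)=0$. So if $f$ maps $A^n$ to complex matrices and $\delta f$ has rank at most $c$, then $f$ is within rank $C(n,c)$ of a coboundary, whatever the order of $A$ and the size of the matrices.
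\end{example}

\begin{remark}
Some condition on the characteristic is needed, because (a) fails for $m=n=1$ and $p=d=2$ \cite[Remark 1.6]{KZ}. Commutativity of $A$ cannot be dropped either. For $p$ odd and $U=\FF_p^N$, give $U\times\bigwedge^2U$ the product $(u,\omega)(u',\omega')=(u+u',\omega+\omega'+u\wedge u')$. The map $(u,\omega)\mapsto\omega$ to skew matrices is a $2$-quasicocycle. On the commutator subgroup $\bigwedge^2U$ it takes values of rank at least $N-1$, while all homomorphisms vanish there.

Our proof uses ultraproducts and gives no explicit value for $C$. We do not know whether the dependence on $\ell$ is necessary for $n\geq2$.
\end{remark}

Parts of the proof resemble the argument of \cite{DESTV}. There one restricts to a finite window in $\ZZ$ and counts failures of additivity in two ways. Only boundedly many coordinates can fail often, and a coordinate that rarely fails is rigid. In our setting there are no coordinates, and we apply a double count to linear dependencies (Lemma~\ref{lem:count}). It shows that dependencies which occur often are accounted for by functions of fewer variables. Rigidity enters through Proposition~\ref{prop:ae}, and through Lemma~\ref{lem:descent}, where an almost homomorphism is shown to be a homomorphism. The ordering of $\QQ$ used in \cite{DESTV} plays no role. To pass from matrices to forms we use the big polynomial rings of Erman, Sam and Snowden \cite{ESS}. No inverse theorem for Gowers norms is needed.

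Section~\ref{sec:ae} sets up the ultraproduct and shows that null sets do not affect its cohomology. Section~\ref{sec:kunneth} contains the main auxiliary result, a K\"unneth formula for cochains of finite rank. Section~\ref{sec:proof} deduces the Main Theorem.

\section{Almost-everywhere cocycles come from cocycles}\label{sec:ae}

Fix a nonprincipal ultrafilter on $\NN$, fields $k_\nu$, groups $A_\nu=\ZZ^\ell\times A'_\nu$ with $A'_\nu$ finite abelian, and integers $a_\nu\to\infty$. Let $K$, ${}^*\ZZ^\ell\times A'$ and $a$ be their ultraproducts. For $0\leq t\in{}^*\ZZ$ put $\Phi_t:=[0,t]^\ell\times A'$. Let $G$ be the subgroup generated by the window $\Phi_a$. Its elements are those whose first $\ell$ coordinates are bounded by a finite multiple of $a$. For Question~\ref{q:KZ} only the case $\ell=0$, $G=A'$ is needed.

\begin{definition}
An \emph{internal set} is an ultraproduct of sets. A \emph{definable set} is a countable union of internal sets. A map is \emph{definable} if its graph is.
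\end{definition}

Definable sets are closed under finite products, finite intersections, countable unions and projections. We use two further facts throughout.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A countable cover of an internal set by internal sets has a finite subcover. Hence a definable map is internal on every internal subset of its domain.
\item\label{D2} A definable subset of $X\times Y$ that projects onto $X$ contains the graph of a definable map $X\to Y$.
\end{enumerate}
The first is countable saturation. For the second, write the subset as a union of internal sets $W_i$, and make an internal choice in $W_i$ over the points not covered by the earlier sets.

A \emph{definable space} is a $K$-vector space $E$ together with a surjection from a definable set of \emph{names}, such that the graphs of addition and scalar multiplication have definable preimages. Subsets and maps involving $E$ are called definable if their preimages are. By \ref{D2}, a definable map from a definable set to $E$ lifts to the names.

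Internal vector spaces are definable spaces. So are definable subspaces, quotients by these, and countable direct sums. So is the algebraic tensor product $E\otimes E'$ over $K$, named by finite lists of pairs. Indeed, $\sum_i e_i\otimes e_i'=0$ if and only if there are finitely many $w_j\in E'$ and $\lambda_{ij}\in K$ with $e_i'=\sum_j\lambda_{ij}w_j$ and $\sum_i\lambda_{ij}e_i=0$. Note that every element of $E\otimes E'$ has finite rank.

A definable space may carry a definable linear action of $G$. The action is trivial unless we say otherwise. We write $H^*(E)$ for the cohomology of the complex of definable equivariant maps $G^{q+1}\to E$, or equivalently of definable inhomogeneous cochains $G^q\to E$. By \ref{D2}, short exact sequences of definable spaces give long exact sequences. The cup product and the homotopy that makes it graded-commutative are given by finite formulas. So $B:=H^*(K)$ is a graded-commutative ring with $B^0=K$, and $H^*(E)$ is a $B$-module.

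\begin{lemma}\label{lem:compare}
Let $P$ be an augmented complex of free $\ZZ G$-modules with definable bases and boundary maps, equipped with a definable augmented $G$-map to the bar resolution. Suppose that the reduced homology of $P$ vanishes in degrees $\leq r$. Then for $q\leq r$ the induced map from $H^q(E)$ to the $q$-th cohomology of the definable equivariant cochains on $P$ is an isomorphism.
\end{lemma}

\begin{proof}
The comparison theorem for resolutions constructs a chain map in the other direction up to degree $r+1$, and homotopies between both composites and the identity up to degree $r$. Each step chooses, for every basis element, a finite chain with a prescribed boundary. By \ref{D2} these choices can be made definably.
\end{proof}

\begin{lemma}\label{lem:window}
The functor $H^q$ commutes with countable direct sums. If $E$ is the ultraproduct of vector spaces $E_\nu$, then restriction identifies the ultraproduct of the $H^q(A_\nu,E_\nu)$ with $H^q(E)$.
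\end{lemma}

\begin{proof}
Consider the simplicial set of tuples in $G$ all of whose differences lie in $[-a,a]^\ell\times A'$. It is the product of the contractible simplicial set of all tuples in $A'$ and $\ell$ one-dimensional factors. In such a factor, any finite set of vertices lies in a finite set with consecutive gaps at most $a$. On that set, moving the largest vertex to its predecessor is a deformation retraction. So each factor is contractible, and Lemma~\ref{lem:compare} applies. The same holds for $A_\nu$ and $a_\nu$.

The $q$-simplices with first vertex $0$ represent the $G$-orbits. They form an internal set, the ultraproduct of the corresponding sets for the $A_\nu$. Both claims now follow from \ref{D1}.
\end{proof}

The group $G$ is a disjoint union of countably many translates of $\Phi_a$. Give them positive weights with sum $1$, and give each the Loeb measure coming from normalised counting \cite{Loeb}. With product weights, this defines a probability measure on each $G^j$. These measures satisfy Fubini's theorem \cite{Keisler}, and their null sets are preserved by translations and by $\mathrm{GL}_j(\ZZ)$. Definable sets are measurable, and every measurable set contains a definable set of the same measure. From now on, a map given almost everywhere is called definable if it is so on some definable conull set. Such maps can be glued along countable measurable partitions.

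Let $S$ be a finite ordered set. For $\emptyset\neq T\subseteq S$ put $X_T:=G^T/G\cong G^{|T|-1}$, where $G$ acts diagonally. For $t\in T\subseteq U$, the coordinates $\gamma_s=x_s-x_t$ identify $X_U$ with $X_T\times G^{U\setminus T}$. To \emph{freeze $x_s$ at $t$} is to fix the value of $\gamma_s$.

Let $J^q(E)$ be the direct sum, over all $T\subseteq S$ with $|T|=q+1$, of the spaces of definable equivariant maps $G^T\to E$ modulo equality almost everywhere. With the simplicial coboundary this is a complex $J(E)$. Evaluating a homogeneous cochain at the ordered tuples $x_T$ gives a map of complexes into $J(E)$ that respects cup products.

The next statement is an analogue of a theorem of Moore on measurable cochains \cite{Moore}. Its proof uses Milnor's join \cite{Milnor}.

\begin{prop}\label{prop:ae}
The map $H^q(E)\to H^q(J(E))$ is an isomorphism for $q\leq|S|-2$.
\end{prop}

\begin{proof}
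Regard $x_T\in G^T$ as a simplex with one vertex of each colour $t\in T$. Call a simplicial complex $Y$ of such simplices \emph{rich} if for each $x_T\in Y$, including the empty simplex, and each $s\notin T$, we have $(x_T,x_s)\in Y$ for almost all $x_s$.

Suppose that conull sets $W_T\subseteq X_T$ are given. By Fubini and descending induction on $|T|$, shrink them to definable conull sets such that almost every extension of any point of $W_T$ lies in $W_{T\cup s}$. The simplices all of whose faces lie in these sets form a rich, definable, $G$-invariant complex. Conversely, such a complex contains almost every $x_T$. Hence $J(E)$ is the direct limit, over these complexes $Y$, of the definable equivariant cochains on $Y$.

By Lemma~\ref{lem:compare} it remains to show that in a rich complex, every reduced $q$-cycle $\sigma$ with $q\leq|S|-2$ is a boundary. This is clear for $q=-1$, and we use induction on $q$. Fix a colour $s$ and write $\sigma=\sigma_0+\sum_v v*\sigma_v$, where $v$ runs over vertices of colour $s$ and $\sigma_0$ does not use that colour. Each $\sigma_v$ is a cycle in the link of $v$, which is rich for $S\setminus s$. So $\sigma_v=\partial\tau_v$ in that link. The cycle $\sigma+\partial\sum_v v*\tau_v$ does not use the colour $s$. It has finitely many simplices, so it can be coned off with almost any vertex of colour $s$.
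\end{proof}

\section{Cocycles of finite rank are sums of cup products}\label{sec:kunneth}

In this section we prove the following K\"unneth formula.

\begin{prop}\label{prop:kunneth}
Let $E,E'$ be definable spaces, and suppose that $H^*(E)$ is a free graded $B$-module. Then the cup product
\[
H^*(E)\otimes_BH^*(E')\to H^*(E\otimes E')
\]
is an isomorphism.
\end{prop}

Choose cocycles that represent a homogeneous basis of $H^*(E)$, and let $Z$ be their graded $K$-span. We have to show that
\begin{equation}\label{eq:cup}
Z\otimes H^*(E')\to H^*(E\otimes E')
\end{equation}
is bijective. We will do this first on a single random simplex, and then glue. The hypothesis enters through the following case.

\begin{lemma}\label{lem:finite}
The map \eqref{eq:cup} is bijective if $E'$ is replaced by a finite-dimensional definable representation $\rho$ of $G$.
\end{lemma}

\begin{proof}
All subspaces of $\rho$ are definable, so by the five lemma we may assume that $\rho$ is irreducible. If $\rho$ is trivial, the claim holds by the choice of $Z$. Otherwise some $g\in G$ acts nontrivially. As $G$ is abelian, $g-1$ is then an automorphism of $\rho$ by Schur's lemma. But translation by $g$ is homotopic to the identity on cochains, so $g-1$ acts as zero on $H^*(\rho)$ and on $H^*(E\otimes\rho)$. Hence both vanish.
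\end{proof}

\begin{definition}
A \emph{bundle} $V$ on $X=X_T$ is a family of $K$-vector spaces $V(x)$, given for almost all $x$, with spanning sequences $v_1(x),v_2(x),\ldots$ such that the sets $\{(x,\lambda)\in X\times K^r\mid\sum_{i\leq r}\lambda_iv_i(x)=0\}$ are definable. A \emph{section} is a map $x\mapsto\sum_i\lambda_i(x)v_i(x)$ with $\lambda:X\to\bigoplus_\NN K$ definable, taken modulo null sets. The space of sections is $\Gamma(X,V)$. A \emph{morphism} is a fibrewise linear map that sends sections to sections. We use the same letter for a bundle and its pullbacks.
\end{definition}

The set where a section lies in the span of countably many given sections is definable, and by \ref{D2} the coefficients can be chosen definably there. So we can select bases, and extend bases of subbundles, by discarding each generator where it depends on its predecessors. It follows that images, kernels and cokernels of morphisms are bundles, and that \emph{every short exact sequence of bundles splits}.

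Here is the double count.

\begin{lemma}\label{lem:count}
Let $V$ be a bundle on $X$ and let $v$ be a section of its pullback to $X\times G^j$. Then there are $\gamma_1,\gamma_2,\ldots\in G^j$, outside any given null set, such that for almost all $(x,\gamma)$ the vector $v(x,\gamma)$ lies in the span of the $v(x,\gamma_i)$.
\end{lemma}

\begin{proof}
Fix $c,r\geq1$ and choose $x,\gamma_0,\ldots,\gamma_r$ at random. Call an index $i$ \emph{bad} if $v(x,\gamma_i)$ lies in the span of $v_1(x),\ldots,v_c(x)$, but not in the span of the $v(x,\gamma_{i'})$ with $i'\neq i$. The vectors with bad indices are linearly independent, so at most $c$ indices are bad. By symmetry, $0$ is bad with probability at most $c/(r+1)$. By Fubini we can fix $\gamma_1,\ldots,\gamma_r$ outside the null set so that $0$ is bad with probability at most $2c/(r+1)$. Collect these points for all $c$ and $r$.
\end{proof}

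Fix $n\geq0$ and let $|S|=3(n+4)$. Call $U\subseteq S$ \emph{large} if $|U|\geq n+4$.

\begin{definition}
A \emph{system} $V$ in $E$ consists of subspaces $V_T(x_T)\subseteq E$ for $\emptyset\neq T\subseteq S$, each spanned by countably many definable equivariant maps $G^T\to E$, such that $V_T\subseteq V_U$ almost everywhere whenever $T\subseteq U$. It is \emph{split} if for all $t\in T\subseteq S$ we have, almost everywhere,
\begin{equation}\label{eq:split}
V_T\cap\sum_{s\in T\setminus t}V_{S\setminus s}=\sum_{s\in T\setminus t}V_{T\setminus s}.
\end{equation}
\end{definition}

Each $V_T$ is a bundle on $X_T$; if $G$ acts on $E$, we use the action to identify the fibres along an orbit. A finite-dimensional definable representation $\rho$ gives the system $V_T=\rho$.

A system has a global complex and, for each nonempty $U\subseteq S$, a local complex:
\[
J(V):=\bigoplus_{\emptyset\neq T\subseteq S}\Gamma(X_T,V_T),\qquad C_U(V):=\bigoplus_{\emptyset\neq T\subseteq U}V_T.
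\]
In both, $T$ has degree $|T|-1$ and the coboundary is simplicial. The second is a complex of bundles on $X_U$. Any countably many systems lie in a common one, and $J(E)$ is the union of the $J(V)$. Likewise $J(E\otimes E')$ is the union of the $J(V\otimes W)$, where $W$ is a system in $E'$ and $(V\otimes W)_T:=V_T\otimes W_T$.

The next two lemmas were suggested by Nagpal's shift theorem for FI-modules \cite{Nagpal}.

\begin{lemma}\label{lem:split}
Every system is contained in a split system. The union of an increasing sequence of split systems is split.
\end{lemma}

\begin{proof}
The second claim is clear. For the first, fix $t\in T$. The left-hand side of \eqref{eq:split} is a subbundle of the pullback of $V_T$ to $X_S=X_T\times G^{S\setminus T}$, where the coordinates $\gamma$ are taken relative to $x_t$. Apply Lemma~\ref{lem:count} to each of its generators $v$. By Fubini we can choose the $\gamma_i$ so that
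\[
v(x_T,\gamma_i)\in\sum_{s\in T\setminus t}V_{S\setminus s}(x_{T\setminus s},\gamma_i)
\]
makes sense and holds for almost all $x_T$. The summand for $s$ is a bundle on $X_{T\setminus s}$. Add it to $V_U$ for every $U\supseteq T\setminus s$.

Doing this for all $t,T,v,i,s$ gives a system $V'\supseteq V$ such that the left-hand side of \eqref{eq:split} for $V$ lies in the right-hand side for $V'$. Iterate, and take the union.
\end{proof}

\begin{lemma}\label{lem:local}
Let $V,W$ be split systems and let $U\subseteq U'$ be large. Then, almost everywhere, the restriction $C_{U'}(V)\to C_U(V)$ and the cup product $C_U(V)\otimes C_U(W)\to C_U(V\otimes W)$ induce isomorphisms on cohomology in degrees $\leq n+1$.
\end{lemma}

\begin{proof}
Work at a point where \eqref{eq:split} holds for $V$ and $W$, and regard these as functors from nonempty subsets of $S$ to vector spaces. We show that the cones of both maps have no cohomology in degrees below $|U|-2$.

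For $T'\subseteq S$, possibly empty, let $P^{T'}$ be the functor with value $K$ on the supersets of $T'$ and value $0$ elsewhere. The cohomology of $C_U(P^\emptyset)$ is $K$, spanned by the unit for the cup product. For $T'\neq\emptyset$ the complex $C_U(P^{T'})$ is exact unless $T'=U$, in which case it lives in degree $|U|-1$. Moreover $P^{T'}\otimes P^{T''}=P^{T'\cup T''}$. So the claim holds for direct sums of these functors. Both cones are exact functors of $V$ and of $W$. It therefore suffices to give $V$, and likewise $W$, a finite right resolution by such direct sums.

Fix $t\in S$. For each $T\ni t$ choose a complement $V'_T$ of $\sum_{s\in T\setminus t}V_{T\setminus s}$ in $V_T$. These complements are independent. Indeed, in a nontrivial relation let $T$ be maximal among the sets with a nonzero term. Every other such set misses an element of $T\setminus t$, so the term for $T$ vanishes by \eqref{eq:split}, a contradiction. Hence
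\[
V_T=\bigoplus_{t\in T'\subseteq T}V'_{T'}\qquad\text{for all }T\ni t.
\]
Thus for $I\ni t$ the functor $V^I:T\mapsto V_{T\cup I}$ equals $\bigoplus_{T'\ni t}V'_{T'}\otimes P^{T'\setminus I}$. The required resolution is
\[
0\to V\to\bigoplus_{|I|=1}V^I\to\bigoplus_{|I|=2}V^I\to\cdots.
\]
It is exact at each nonempty $T$, because adding a fixed element of $T$ to $I$ does not change $V_{T\cup I}$.
\end{proof}

A \emph{pair} $(Z_0,V)$ consists of a graded subspace $Z_0\subseteq Z$ of at most countable dimension and a system $V$ in $E$ such that $Z_0$ evaluates into $J(V)$. It is split if $V$ is. Given a pair and a further system $W$, we form the cones of the cup products:
\begin{align*}
N&:=\cone\bigl(J(Z_0\otimes W)\to J(V\otimes W)\bigr),\\
N_U&:=\cone\bigl(C_U(Z_0\otimes W)\to C_U(V\otimes W)\bigr).
\end{align*}
The sources carry the total degree, so the cones live in degrees $\geq-1$. Let $L^q_U$ be the $q$-th cohomology bundle of $N_U$. For $I\subsetneq S$ and a bundle $L$ on $X_{S\setminus I}$, put
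\[
\Gamma_I(L):=\Gamma(X_S,L)\Big/\sum_{s\in I}\Gamma(X_{S\setminus s},L).
\]

\begin{lemma}\label{lem:ss}
There is a spectral sequence, natural in the pair and in $W$,
\[
\mathsf E_1^{p,q}=\bigoplus_{I\subsetneq S,\ |I|=p}\Gamma_I(L^q_{S\setminus I})\ \Longrightarrow\ H^{p+q}(N),
\]
whose first differential is the alternating sum of the restriction maps.
\end{lemma}

\begin{proof}
Let $L$ be a bundle on $X_T$. We claim that the complex $\bigoplus_{I\subseteq S\setminus T}\Gamma_I(L)$, graded by $|I|$, is a resolution of $\Gamma(X_T,L)$. For $T\subseteq U$, define $\Gamma^U_I$ like $\Gamma_I$, with $U$ in place of $S$. For $s\in U\setminus(T\cup I)$ the sequence
\[
0\to\Gamma_I^{U\setminus s}(L)\to\Gamma^U_I(L)\to\Gamma^U_{I\cup s}(L)\to0
\]
is exact. Only injectivity needs an argument. Suppose that a section independent of $x_s$ is a sum of sections, each independent of some $x_i$ with $i\in I$. Freezing $x_s$ at an element of $T$, with a typical value, gives such a decomposition on $X_{U\setminus s}$. So the complexes for $U$ and $U\setminus s$ are quasi-isomorphic, and descending to $U=T$ proves the claim.

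Apply the claim to every summand of the local complexes of $Z_0\otimes W$ and $V\otimes W$. It shows that the natural map from $N$ to the total complex of $\bigoplus_{I\subsetneq S}\Gamma_I(N_{S\setminus I})$ is a quasi-isomorphism. Filter this complex by $|I|$. Exact sequences of bundles on $X_{S\setminus I}$ split, so the additive functor $\Gamma_I$ commutes with cohomology. This gives the stated first page.
\end{proof}

If $W=K$ is replaced by a finite-dimensional representation $\rho$, then $L^q_U$ is replaced by $L^q_U\otimes\rho$. Call a section of $L^q_S\otimes\rho$ \emph{flat} if, for every $s\in S$, its restriction to $L^q_{S\setminus s}\otimes\rho$ is independent of $x_s$. This says that it is killed by the first differential.

\begin{lemma}\label{lem:descent}
Take a split pair, $W=K$ and $q\leq n$. Then there are countably many finite-dimensional definable representations $\rho_i$, and flat sections $\tau_i$ of $L^q_S\otimes\rho_i$, such that the components of the $\tau_i$ span $L^q_S$ almost everywhere.
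\end{lemma}

\begin{proof}
Write $L_U:=L^q_U$. By Lemma~\ref{lem:local} and the five lemma, $L_{U'}\to L_U$ is an isomorphism for large $U\subseteq U'$. Partition $S$ into large sets $U_1,U_2,U_3$. Passing through $L_{U_i\cup U_j}$ gives isomorphisms $\alpha_{ij}:L_{U_j}\to L_{U_i}$ of bundles on $X_{U_i\cup U_j}$, and $\alpha_{13}=\alpha_{12}\alpha_{23}$ almost everywhere.

Fix a typical $w\in G^{U_3}$ and let $\Theta:=L_{U_3}(w)$, a space of at most countable dimension. For $x\in G^{U_1}$ and $y\in G^{U_2}$ put $\beta_1(x):=\alpha_{13}(x,w)$ and $\beta_2(y):=\alpha_{23}(y,w)$. Then
\begin{equation}\label{eq:beta}
\beta_1(x)=\alpha_{12}(x,y)\,\beta_2(y)\qquad\text{for almost all }(x,y).
\end{equation}
Let $g\in G$ be arbitrary. Since $\alpha_{12}(x+g,y+g)=\alpha_{12}(x,y)$, we get
\[
\beta_1(x)^{-1}\beta_1(x+g)=\beta_2(y)^{-1}\beta_2(y+g)\qquad\text{for almost all }(x,y).
\]
By Fubini, both sides are almost everywhere equal to a single $\pi(g)\in\mathrm{GL}(\Theta)$. Computing $\beta_1(x+g+g')$ in two ways shows that $\pi$ is a homomorphism.

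This action is definable. Indeed, the set of $(g,v,v',x)$ with $x\in\Phi_a^{U_1}$ and $\beta_1(x+g)v=\beta_1(x)v'$ is an increasing union of internal sets. We have $\pi(g)v=v'$ if and only if, in one of these sets, the fibre over $(g,v,v')$ contains more than half of $\Phi_a^{U_1}$.

Next we show that each $v\in\Theta$ lies in a finite-dimensional invariant subspace. Let $\Theta_t$ be the span of $\pi(\Phi_t)v$. By \ref{D1}, $\Theta_a$ has finite dimension, say $r$. Put $b:=\lfloor a/(r+1)\rfloor$. Two consecutive terms of the chain $\Theta_0\subseteq\Theta_b\subseteq\cdots\subseteq\Theta_{(r+1)b}$ are equal. That term is invariant under $\Phi_b$. Since $a$ is infinite, $\Phi_b$ generates $G$.

So $\Theta$ is spanned by countably many finite-dimensional invariant subspaces $\Theta'$. Let $\rho$ be the dual of such a subspace, with $g$ acting by composition with $\pi(g)$. Then $\beta_1|_{\Theta'}$ and $\beta_2|_{\Theta'}$ are sections of $L_{U_1}\otimes\rho$ and $L_{U_2}\otimes\rho$. By \eqref{eq:beta} they correspond to the same section $\tau$ of $L_S\otimes\rho$. Every $s$ lies outside $U_1$ or outside $U_2$, so $\tau$ is flat. The components of these sections span $L_S$ because $\beta_1(x)$ is onto.
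\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kunneth}]
First take $W=K$. We show by induction on $q\leq n$ that every pair lies in a split pair for which
\begin{equation}\label{eq:vanish}
L^j_U=0\qquad\text{for all $j\leq q$ and all large $U$.}
\end{equation}
For $q=-2$ this is Lemma~\ref{lem:split}.

Take a split pair that satisfies \eqref{eq:vanish} for $q-1$, and let $\tau$ be a flat section of $L^q_S\otimes\rho$. In the spectral sequence for $W=\rho$, it is an element of $\mathsf E_2^{0,q}$. For $p\geq2$ we have $\mathsf E_1^{p,q-p+1}=0$: either $q-p+1<-1$, or $p\leq n+2$ and the sets $S\setminus I$ are large. So $\tau$ is the image of a class in $H^q(N)$.

By Proposition~\ref{prop:ae} and Lemmas~\ref{lem:window} and~\ref{lem:finite}, the direct limit of these groups $H^q(N)$ over all pairs is zero. Hence $\tau$ becomes zero in a larger pair. Applying this to the sections in Lemma~\ref{lem:descent}, we find a larger pair in which all of $L^q_S$ becomes zero. Enlarge it to a split pair satisfying \eqref{eq:vanish} for $q-1$, and repeat. The union of the resulting sequence of pairs is split. It has $L^j_S=0$ for $j\leq q$, and hence satisfies \eqref{eq:vanish}. This completes the induction.

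Now take a split pair satisfying \eqref{eq:vanish} for $q=n$. For large $U$, the map $Z_0\to H^*(C_U(V))$ is almost everywhere bijective in degrees $\leq n$. Let $W$ be a split system in $E'$. By Lemma~\ref{lem:local} and the K\"unneth formula for complexes of vector spaces, the composite
\[
Z_0\otimes C_U(W)\to C_U(V)\otimes C_U(W)\to C_U(V\otimes W)
\]
is bijective on cohomology in degrees $\leq n$. So for this $W$ we have $L^q_U=0$ for $q<n$ and large $U$. Therefore $\mathsf E_1^{p,q}=0$ for $p+q<n$, and $H^j(N)=0$ for $j<n$.

Pass to the direct limit over all such pairs and all split $W$. By Proposition~\ref{prop:ae} and Lemma~\ref{lem:window}, the map \eqref{eq:cup} is bijective in degrees below $n$. As $n$ was arbitrary, we are done.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Assume from now on that $d_1!\cdots d_m!\neq0$ in every $k_\nu$. Let $R_e$ be the ultraproduct of the spaces of forms of degree $e$ over the $k_\nu$. Put $R:=\bigoplus_eR_e$ and $\fm:=\bigoplus_{e\neq0}R_e$. Then $\fm^2_e$ is the definable subspace of $R_e$ consisting of the elements of finite strength. We write $e<d$ if $e\leq d$ coordinatewise and $e\neq d$. Put
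\[
\cA_e:=H^*(R_e),\qquad\cA:=\bigoplus_e\cA_e,\qquad\cD_e:=\sum_{0\neq e'<e}\cA_{e'}\cA_{e-e'}.
\]
Thus $\cA_0=B$. To keep the two gradings apart, we call the cohomological degree the \emph{weight}.

The first lemma supplies the hypothesis of Proposition~\ref{prop:kunneth}. It is a variant of the freeness argument of Milnor and Moore \cite{MM}.

\begin{lemma}\label{lem:free}
For $e\neq0$, the graded $B$-module $\bar\cA:=\cA_e/\cD_e$ is free.
\end{lemma}

\begin{proof}
Lift a homogeneous $K$-basis of $\bar\cA/B^{>0}\bar\cA$ to homogeneous elements $y_i$. They generate $\bar\cA$. Suppose that $\sum_ib_iy_i=0$ is a nonempty homogeneous relation with all $b_i\neq0$. Let $y_1$ have the largest weight $t$ among the $y_i$ that occur, and let $b_1$ have weight $j$.

By Lemma~\ref{lem:window}, $b_1$ is given by classes in $H^j(A_\nu,k_\nu)$, nonzero for almost all $\nu$. Write $A_\nu$ as a product of cyclic groups. By the ordinary K\"unneth formula, the class stays nonzero on a product $A''_\nu$ of at most $j$ of the factors. The quotient $\Lambda_\nu$ of $H^*(A''_\nu,k_\nu)$ by the weights above $j$ has dimension at most $(j+1)^j$. So the ultraproduct $\Lambda$ is a finite-dimensional graded $K$-algebra. Pullback along the addition maps $A''_\nu\times A_\nu\to A_\nu$ therefore gives a ring homomorphism
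\[
\Delta:\cA\to\Lambda\otimes\cA
\]
that preserves degree and weight. Its $\Lambda^0$-component is the identity. For $b\in B^j$, its $\Lambda^j$-component is the restriction $\varphi(b)\in\Lambda^j$, and $\varphi(b_1)\neq0$.

Being multiplicative, $\Delta$ maps $\cD_e$ into $\Lambda\otimes\cD_e$, and so it induces a map $\bar\cA\to\Lambda\otimes\bar\cA$. Apply this to the relation. Work modulo the submodule of $\bar\cA$ generated by the weights below $t$, and take the $\Lambda^j$-component. We find $\sum\varphi(b_i)\otimes y_i=0$, where the sum is over the $y_i$ of weight $t$. These are linearly independent in the quotient, so $\varphi(b_1)=0$, a contradiction.
\end{proof}

For each $0\neq e<d$, choose weight-homogeneous elements of $\cA_e$ that lift a basis of $\cA_e/\cD_e$, and call them \emph{generators}. A \emph{monomial} is a product of generators, in a fixed order, in which no generator of odd weight is repeated. In the same way, choose generators of $R$ by lifting $K$-bases of the spaces $Q_e:=R_e/\fm^2_e$.

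The following lemma adapts the derivation argument of \cite{ESS}.

\begin{lemma}\label{lem:poly}
The monomials of degree $d$ form a $B$-basis of $\cD_d$. Likewise, the monomials of degree $d$ in the generators of $R$ form a $K$-basis of $\fm^2_d$.
\end{lemma}

\begin{proof}
The second claim is the weight zero part of the first. Let $\cP$ be the free graded-commutative $B$-algebra on the generators. By induction on $|d|$, the map $\cP_e\to\cA_e$ is bijective for $e<d$. So $\cP_d\to\cD_d$ is onto.

Every ultraproduct $\partial$ of partial derivatives acts on $\cA$ as a $B$-linear derivation that preserves weight and lowers degree. It lifts to a derivation of $\cP$. For $0\neq e\leq d$, no nonzero element of $\cA_e$ is killed by all $\partial$. Indeed, a class in $H^q(A_\nu,M_e)$ is a linear map $H_q(A_\nu,k_\nu)\to M_e$, and a nonzero form of degree $e$ has a nonzero partial derivative by the assumption on the characteristic.

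Suppose that $0\neq P\in\cP_d$ maps to zero. Then $\partial P=0$ in $\cP$ for all $\partial$, because $\partial P$ has smaller degree. Among the generators in $P$ choose one, $y$, whose degree $e$ has $|e|$ maximal. If $y'$ occurs in $P$, then $\partial y'$ does not involve $y$. Hence $\partial$ and $\partial/\partial y$ commute on $P$, and all $\partial$ kill $\partial P/\partial y$. This element has degree $d-e$, where $0\neq d-e<d$, so it is zero. But the positive exponents of $y$ in $P$ are at most $\max_id_i$ and hence invertible in $K$, a contradiction.
\end{proof}

\begin{prop}\label{prop:key}
The map $H^*(\fm^2_d)\to H^*(R_d)$ is injective, and its image is $\cD_d$.
\end{prop}

\begin{proof}
We use induction on $|d|$, the case $|d|=1$ being trivial. For $0\neq e<d$, the induction hypothesis and the long exact sequence give $H^*(Q_e)=\cA_e/\cD_e$. This is free on the generators of degree $e$.

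Let $j\geq2$. By Lemma~\ref{lem:poly} for $R$, multiplication is a definable isomorphism
\[
\bigoplus\ \bigotimes_{0\neq e<d}\Sym^{c_e}(Q_e)\ \longrightarrow\ \fm^j_d/\fm^{j+1}_d,
\]
where the sum is over all $(c_e)$ with $\sum c_e=j$ and $\sum c_ee=d$. By Proposition~\ref{prop:kunneth}, the cohomology of $\bigotimes_eQ_e^{\otimes c_e}$ is the corresponding tensor product over $B$ of the modules $H^*(Q_e)$. Permutations of the factors act on it with the usual signs. Since $c_e\leq\max_id_i$, each $c_e!$ is invertible, so taking coinvariants commutes with $H^*$. Hence $H^*(\fm^j_d/\fm^{j+1}_d)$ is free over $B$ on the monomials of degree $d$ and length $j$.

Each of these monomials is represented by a cup product of $j$ cocycles with values in $\fm$, and so lifts to $H^*(\fm^j_d)$. The long exact sequences therefore break into short ones. By descending induction on $j$, the module $H^*(\fm^2_d)$ is free on all monomials of degree $d$. By Lemma~\ref{lem:poly}, their images form a basis of $\cD_d$.
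\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) asks for a map $h$ of strength at most $C$ with $\delta h=\delta f$. So both parts ask for a solution to an identity.

We first find a constant $C$ that works in a weaker form. Here $A$ is finitely generated, $k$ is any field with $d_1!\cdots d_m!\neq0$, and the identity is only required for arguments in a given finite set $F\subseteq A$. The constant must not depend on $F$.

Suppose that there is no such constant for one of the two parts. For each $\nu$ choose a counterexample $A_\nu,k_\nu,F_\nu$, with $f_\nu$ or $z_\nu$, to the value $C=\nu$. Passing to a subsequence, we may assume that all $A_\nu$ have the same rank, which we call $\ell$. Choose $a_\nu\geq\nu$ with $F_\nu\subseteq[-a_\nu,a_\nu]^\ell\times A'_\nu$. The ultraproduct $F$ is then an internal subset of $G$.

In case (a), $\delta f$ is a cocycle on $G$ with values in $\fm^2_d$, and its class in $H^{n+1}(R_d)$ is zero. By Proposition~\ref{prop:key}, $\delta f=\delta h$ for a definable $h$ with values in $\fm^2_d$.

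In case (b), Proposition~\ref{prop:key} shows that the class of $z$ in $H^n(R_d)$ is that of a finite sum $\sum_iu_i\cup v_i$ of proper cup products. By Lemma~\ref{lem:window} we may take the $u_i$ and $v_i$ to be ultraproducts of cocycles on the $A_\nu$. By the injectivity in Proposition~\ref{prop:key}, $z-\sum_iu_i\cup v_i=\delta h$ for a definable $h$ with values in $\fm^2_d$.

In both cases restrict $h$ to arguments in $F\cup(F+F)$, and extend it by zero. By \ref{D1} the result is internal and has bounded strength. By \L o\'s's theorem it yields solutions for almost all $\nu$, with a bound independent of $\nu$. This contradiction proves the weaker form. For finite $A$ we take $F=A$ and are done.

Now let $A$ be infinite. Exhaust it by finite sets $F_\nu$, apply the weaker form to the subgroups that they generate, and take the ultraproduct of the solutions, with all $k_\nu=k$. Restricting to $A$, we obtain a solution on all of $A$ with the same $C$, but with values in $R$. Write each value of $h$ as a sum of $C$ products. Altogether only countably many elements of $R$ occur, all of degree $\leq d$. It remains to map them into $M$ by a graded ring homomorphism, defined in degrees $\leq d$, that fixes the values of $f$ or $z$.

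By Lemma~\ref{lem:poly}, $R$ agrees with a polynomial ring over $K$ in degrees $\leq d$, and we may include the $x_{ij}$ of these degrees among its variables. Send all other variables to zero. This gives a solution with values in $K[x_{ij}]$. If $k$ is finite, then $K=k$ and we are done. Otherwise, let $k_0\subseteq k$ be the countable field generated by the coefficients of $f$ or $z$. The coefficients in our solution generate a countable extension of $k_0$. Since $k$ is uncountable and algebraically closed, this extension embeds into $k$ over $k_0$. Applying the embedding gives the required solution.
\end{proof}

\end{document}
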